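\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Nearly Tight Bounds on the Query Complexity\\ of Correlated Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor of $O(\sqrt{\log n})$, the number of pure-action queries needed to find an exact correlated equilibrium of an $n$-player binary-action game. Every \emph{randomized} algorithm with bounded error needs $\Omega(2^n/\sqrt n)$ queries, whatever the support of its output. Conversely, a \emph{deterministic} algorithm succeeds on all real utilities with $O(2^n\sqrt{(\log n)/n})$ queries. We also show that $\Omega(2^{n/4}/n)$ queries are needed when all utilities are $0$ or $1$. The lower bounds answer two open problems of Hart and Nisan.
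\end{abstract}

\section{Introduction}

A correlated equilibrium~\cite{Aumann} is a distribution over action profiles under which no player gains by disobeying her recommended action. In a game with $n$ players and two actions each, it is described by just $2n$ linear inequalities. These inequalities involve $2^n$ profiles, however, and it is natural to ask how much of the game one has to see in order to satisfy them.

The answer depends on how the game is accessed. If a black box returns expected utilities at mixed profiles, then polynomially many queries suffice, by the work of Papadimitriou and Roughgarden~\cite{PR} and of Jiang and Leyton-Brown~\cite{JL}. We study the weaker black box that returns the utilities at a \emph{pure} profile. In this model, randomized regret-based procedures still find an approximate equilibrium with polynomially many queries~\cite{HM,GR}.

Exact equilibria are much harder to find. Babichenko and Barman~\cite{BB} proved that a deterministic algorithm needs $2^n/(n^2+1)$ queries. Hart and Nisan~\cite{HN} proved a lower bound of $2^{\Omega(n)}$ for randomized algorithms. Their bound uses utilities with $\Omega(n)$ bits, and it requires either that the algorithm never errs or that the support of its output is charged as part of the cost. They asked whether these restrictions can be removed. To our knowledge these are the best lower bounds to date, and no algorithm with $o(2^n)$ queries was known.

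In this paper we show that the deterministic and the randomized query complexity both lie between
\[
\Omega\!\left(\frac{2^n}{\sqrt n}\right)\qquad\text{and}\qquad O\!\left(\frac{2^n\sqrt{\log n}}{\sqrt n}\right).
\]
Thus both are $2^n/n^{1/2+o(1)}$. An exact equilibrium can always be found from a vanishing fraction of the game, and randomization saves at most a factor of $O(\sqrt{\log n})$. We do not close this last factor; see Section~\ref{sec:gap}. We also prove an exponential lower bound for bounded-error algorithms on games with utilities in $\{0,1\}$, again with no restriction on the support. This removes all of the restrictions in the randomized bound of~\cite{HN} at once.

The quantity $2^n/\sqrt n$ is the size of a balanced vertex separator of the hypercube. Llewellyn, Tovey and Trick~\cite{LTT} used such separators for both deterministic lower bounds and algorithms in local search. For that problem randomization reduces the complexity to about $2^{n/2}$ (see~\cite{Zhang}), in contrast with what happens here.

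\section{Notation and Preliminaries}

We follow the notation of~\cite{BB}. The set of profiles is $V:=\{0,1\}^n$, which we also view as the vertex set of the hypercube, and $s\lnot i$ is the profile $s$ with its $i$th coordinate flipped. Player $i$ has utility $u_i:V\to\R$. Put
\[
d_i(s):=u_i(s)-u_i(s\lnot i),\qquad D(s):=\sum_i d_i(s).
\]
Since $d_i(s\lnot i)=-d_i(s)$, we have $\sum_s D(s)=0$. A query at $s$ returns $u(s)=(u_1(s),\dots,u_n(s))$. Only queries are counted, and computation between them is free.

\begin{definition}\label{def:ce}
A probability distribution $x$ on $V$ is a correlated equilibrium if
\[
\sum_{s:\,s_i=a}x(s)\,d_i(s)\ge 0\qquad\text{for all } i\in[n] \text{ and } a\in\{0,1\}.
\]
\end{definition}

For a vector of weights $y=(y_{i,a})\in\R^{2n}$, write $D_y(s):=\sum_i y_{i,s_i}d_i(s)$. Let $\Omega:=\R_{>0}^{2n}$.

\begin{remark}\label{rem:weak}
If $y\in\Omega$ and $x$ is a correlated equilibrium, then $\E_{s\sim x}[D_y(s)]\ge0$. Hence $x$ gives positive probability to the set $\{s: D_y(s)\ge 0\}$.
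\end{remark}

\begin{remark}\label{rem:strong}
If no correlated equilibrium is supported in $K\subseteq V$, then some $y\in\Omega$ has $D_y(s)<0$ for all $s\in K$. Indeed, the minimax theorem gives such a $y\ge0$, and a small perturbation makes it positive.
\end{remark}

\begin{remark}\label{rem:cce}
With two actions, committing to the action $1-a$ matters only when $a$ is recommended. So coarse correlated equilibria and correlated equilibria coincide.
\end{remark}

We need a sharper form of the giant-component lemma of~\cite{BB}.

\begin{lemma}\label{lem:giant}
If $Q\subseteq V$ and $|Q|\le 2^n/(8\sqrt n)$, then $V\setminus Q$ has a connected component with more than $0.9\cdot2^n$ vertices.
\end{lemma}

\begin{proof}
We use the following isoperimetric inequality (\cite[Theorem 3]{CEK}; it also follows from~\cite{Tal}). If $A\subseteq V$ has density $\alpha=|A|/2^n$, then at least $\sqrt2\,\alpha(1-\alpha)2^n/\sqrt n$ vertices outside $A$ have a neighbor in $A$.

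If $A$ is a union of components of $V\setminus Q$, then all of these vertices are in $Q$. Hence $\alpha(1-\alpha)<0.09$, so $\alpha<0.1$ or $\alpha>0.9$. The components have total density at least $7/8$. If each had density below $0.1$, some union of them would have density in $[0.1,0.2)$, which is impossible.
\end{proof}

\section{Lower Bounds}

We say that a randomized algorithm \emph{solves} a class of games \emph{with $q$ queries} if, on every game in the class, it makes at most $q$ queries in expectation and outputs a correlated equilibrium with probability at least $2/3$. The output may be any distribution on $V$.

\begin{theorem}\label{thm:lower}
Let $n\ge2$. If an algorithm solves the $n$-player binary-action games with integer utilities in $[-2^{6n},2^{6n}]$ with $q$ queries, then $q\ge 2^n/(200\sqrt n)$.
\end{theorem}

\begin{theorem}\label{thm:binary}
If an algorithm solves the $n$-player binary-action games with utilities in $\{0,1\}$ with $q$ queries, then $q=\Omega(2^{n/4}/n)$.
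\end{theorem}

By Remark~\ref{rem:cce} we obtain the following.

\begin{corollary}
Theorems~\ref{thm:lower} and~\ref{thm:binary} also hold for coarse correlated equilibrium.
\end{corollary}

Both proofs construct a random game with a hidden set of profiles that every equilibrium must use. This alone is not enough, since an output with full support uses the hidden set without locating it. We first show that one extra player forces the algorithm to locate it.

\subsection{From Equilibria to Hidden Sets}

\begin{lemma}\label{lem:hit}
Let $\{0,1\}\subseteq I\subseteq\R$. Let $(\G,T)$ be a random pair, taking finitely many values, where $\G$ is an $n$-player game with utilities in $I$ and $T\subseteq V$. Assume that every correlated equilibrium of $\G$ gives positive probability to $T$. If the $(n+1)$-player games with utilities in $I$ can be solved with $q$ queries, then some deterministic algorithm makes at most $12q$ queries to $\G$ and queries a profile in $T$ with probability at least $1/6$.
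\end{lemma}

\begin{proof}
For $\sigma\in\{0,1\}$, form $\G^\sigma$ by adding a player $0$ whose action $s_0$ does not affect the other players. Her utility is $1$ if $s\in T$ and $s_0=\sigma$, and is $0$ otherwise.

Let $x$ be a correlated equilibrium of $\G^\sigma$. Its marginal on $V$ is a correlated equilibrium of $\G$, so $x(s\in T)>0$. The inequality of player $0$ for the action $1-\sigma$ says that $x(s\in T,\ s_0=1-\sigma)=0$. Therefore $\G^0$ and $\G^1$ have no correlated equilibrium in common.

Abort the given algorithm if it attempts more than $12q$ queries. By Markov's inequality it still succeeds with probability at least $7/12$. Simulate it with queries to $\G$, always reporting utility $0$ for player $0$, and let $h$ be the probability that the simulation queries $T$. When it does not query $T$, the simulation coincides with the runs on both $\G^0$ and $\G^1$ that use the same coins, and at most one of these runs succeeds. Hence $2\cdot\frac7{12}\le1+h$, so $h\ge1/6$. Finally, fix the coins so as to maximize the probability of querying $T$.
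\end{proof}

\subsection{Integer Utilities}

The adversary of~\cite{BB} keeps $D(s)=-1$ outside the giant component of the unqueried profiles. It chooses the game adaptively, so it does not apply to randomized algorithms. We instead draw a game with $D=-1$ at all profiles but one, with utilities that are otherwise large and random. The adversary then serves as a counting device: it injects almost all of these games into the set of games on which the algorithm fails.

For $v\in V$, let $\U_v$ be the set of games with integer utilities in which
\[
D(v)=2^n-1,\qquad D(s)=-1\quad\text{for all } s\ne v.
\]
For $s\neq0$, let $\iota(s)$ be the first index $i$ with $s_i=1$, and call $s\lnot\iota(s)$ the parent of $s$. This defines a spanning tree rooted at $0$. Call the entries $u_{\iota(s)}(s)$, for $s\ne0$, \emph{bound}, and call the remaining $f\le n2^n$ entries $u_i(s)$ \emph{free}.

The bound entry of $s$ has coefficient $1$ in $D(s)$ and coefficient $-1$ in $D$ at the parent of $s$, and it appears nowhere else. So the equations for $s\neq0$ can be solved from the leaves upward. The equation at the root then follows from $\sum_sD(s)=0$. Consequently, every integer assignment to the free entries extends to exactly one game in $\U_v$.

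Let $M:=100n8^n$. Our random game $\G$ is obtained by choosing $v\in V$ uniformly, choosing the free entries uniformly from $\{1,\dots,M\}$, all independently, and extending to a game in $\U_v$. Summing the equations over the subtree of $s$ shows that the bound entry of $s$ has absolute value at most
\begin{equation}\label{eq:size}
2^n+2n2^nM\le 201n^216^n\le 2^{6(n+1)}.
\end{equation}

\begin{lemma}\label{lem:hide}
A deterministic algorithm that makes $q\le2^n/(8\sqrt n)$ queries to $\G$ queries $v$ with probability less than $1/6$.
\end{lemma}

\begin{proof}
We may assume that the algorithm is defined on every sequence of answers and always makes exactly $q$ queries.

Consider a simple path from $a$ to $b$ in the hypercube. To \emph{shift} a game along this path, add $2^n$ to $u_i(s)$ for every step of the path from $s\lnot i$ to $s$. Such a step raises $D(s)$ by $2^n$ and lowers $D(s\lnot i)$ by $2^n$. Thus the shift maps $\U_a$ into $\U_b$. It changes utilities only at profiles on the path, and raises each entry by at most $2^n$. Below, ``first'' refers to fixed orderings of the vertices and of the simple paths.

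Take a game $u^0\in\U_0$ whose free entries lie in $\{1,\dots,M-4^n\}$, and set $W_0:=V$ and $v_0:=0$. Run the algorithm, answering its $t$th query $s^t$ as follows.
\begin{itemize}
\item Let $W_t$ be the largest component of $V\setminus\{s^1,\dots,s^t\}$, and let $v_t$ be its first vertex. By Lemma~\ref{lem:giant}, $|W_t|>0.9\cdot2^n$. Hence $W_t$ meets $W_{t-1}$, and so $W_t\subseteq W_{t-1}$.
\item Shift $u^{t-1}$ along the first simple path from $v_{t-1}$ to $v_t$ inside $W_{t-1}$. Call the result $u^t\in\U_{v_t}$, and answer $u^t(s^t)$.
\end{itemize}
At the end, for each $v\in W_q$, shift $u^q$ along the first simple path from $v_q$ to $v$ inside $W_q$. Call the result $F_v(u^0)\in\U_v$. This game has three properties.

(P1) \emph{On $F_v(u^0)$ the algorithm queries $s^1,\dots,s^q$, and so it misses $v$.} All shifts made after the $t$th answer lie inside $W_t$, so they leave the utilities at $s^t$ unchanged.

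(P2) \emph{The free entries of $F_v(u^0)$ lie in $\{1,\dots,M\}$.} Each entry has been raised by at most $(q+1)2^n\le4^n$ in total.

(P3) \emph{The pair $(v,F_v(u^0))$ determines $u^0$.} By (P1), running the algorithm on $F_v(u^0)$ recovers $s^1,\dots,s^q$. Together with $v$, these determine all the paths, and the shifts can be subtracted.

There are $(M-4^n)^f$ choices of $u^0$, and for each of them more than $0.9\cdot2^n$ choices of $v$. By (P1)--(P3) they give distinct outcomes of the random experiment on which the algorithm misses $v$. The experiment has $2^nM^f$ equally likely outcomes, so the algorithm misses $v$ with probability at least
\[
0.9\left(1-\frac{4^n}{M}\right)^{f}\ge0.9\left(1-\frac{n8^n}{M}\right)=0.891>\frac56.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the random game above with $n-1$ players. By~\eqref{eq:size}, its utilities lie in the required range. By Remark~\ref{rem:weak} with $y=(1,\dots,1)$, every correlated equilibrium gives positive probability to $T=\{v\}$. Lemmas~\ref{lem:hit} and~\ref{lem:hide} now give $12q>2^{n-1}/(8\sqrt{n-1})$, which implies the claim.
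\end{proof}

\subsection{Utilities in $\{0,1\}$}

As in~\cite{HN}, we hide the end of a long path. We give the path a clock, a device from lower bounds for local search~\cite{Zhang}. To make $D$ negative along the path, the utility differences would have to grow exponentially. We avoid this by spreading them over exponentially many copies of the hypercube, each of which carries a single unit. A second group of players selects the copy.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $k:=\lfloor(n-3)/4\rfloor\ge1$, $m:=2k+1$ and $L:=2^k$. Adding players who have zero utility and affect nobody does not make the problem easier. So we may assume that $n=2m+1$.

\emph{The hidden path.} Write a point of $\{0,1\}^m$ as $(b,c,w)$, where $b\in\{0,1\}$ and $c,w\in\{0,1\}^k$. Fix a Hamiltonian path $c_1=0,c_2,\dots,c_L$ of $\{0,1\}^k$, and call the set of points $(1,c_t,\cdot)$ \emph{layer} $t$. Let $w_0:=0$, and choose $w_1,\dots,w_L\in\{0,1\}^k$ independently and uniformly.

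The directed path $H$ starts at $o:=(1,0,0)$. In layer $t$ it moves from $(1,c_t,w_{t-1})$ to $(1,c_t,w_t)$ by correcting bits from left to right. If $t<L$, it then steps to $(1,c_{t+1},w_t)$. It ends at $v:=(1,c_L,w_L)$.

For every $r\in\{0,1\}^m$, fix in advance a simple directed path from $r$ to $o$ with no edge inside the half $b=1$. (For $r\neq o$, move to the half $b=0$, walk to the origin, and flip $b$.) Let $\Gamma_r$ be this path followed by $H$. It is a walk from $r$ to $v$ that repeats no edge.

\emph{The game.} There are $2m$ players, and a profile is a pair $(s,r)\in\{0,1\}^m\times\{0,1\}^m$.
\begin{itemize}
\item The player who controls $s_i$ receives $1$ if $\Gamma_r$ steps from $s\lnot i$ to $s$, and $0$ otherwise. Both of her actions have weight $1$.
\item The player who controls $r_j$ receives $1$ if $r$ and $s$ agree in their first $j$ coordinates, and $0$ otherwise. Both of her actions have weight $2^{j-1-m}$.
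\end{itemize}
Let $y$ be this vector of weights. The first group contributes to $D_y(s,r)$ the in-degree minus the out-degree of $s$ in $\Gamma_r$, which is $\one[s=v]-\one[s=r]$. If $r$ and $s$ first differ in coordinate $j$, the second group contributes
\[
\sum_{l<j}2^{l-1-m}-2^{j-1-m}=-2^{-m}.
\]
If $r=s$, it contributes $1-2^{-m}$. In all cases,
\[
D_y(s,r)=\one[s=v]-2^{-m}.
\]
By Remark~\ref{rem:weak}, every correlated equilibrium gives positive probability to the set $T:=\{(s,r):s=v\}$.

\emph{The set $T$ is hard to query.} Consider a deterministic algorithm that makes at most $q'<2^k/(6(k+1))$ queries. The utilities at $(s,r)$ depend on $H$ only through the steps of $H$ that enter $s$. If $s$ is in layer $t$, these are determined by $w_{t-1}$ and $w_t$. If $s$ is in no layer, there are none.

Call the $j$th query $(s,r)$ \emph{far} if $s$ lies in a layer $t>2j$, and call it a \emph{jump} if it is far and $s$ lies on $H$. Consider the modified run in which every far query is answered as if no step of $H$ entered $s$. In this run the $j$th answer depends only on $w_0,\dots,w_{2j}$, and the $j$th query depends only on $w_0,\dots,w_{2j-2}$. So a far query in layer $t$ is independent of $w_{t-1}$ and $w_t$. The vertices of $H$ in that layer correspond to the $k+1$ strings made of a prefix of $w_t$ and the complementary suffix of $w_{t-1}$, and each of these strings is uniform. Hence the modified run contains a jump with probability at most $q'(k+1)2^{-k}<1/6$.

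If the modified run contains no jump, it coincides with the true run. Since $2q'<L$, every query in $T$ is a jump. So the algorithm queries $T$ with probability less than $1/6$, and Lemma~\ref{lem:hit} gives $12q\ge2^k/(6(k+1))$.
\end{proof}

\section{Upper Bound}

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm that finds a correlated equilibrium of every $n$-player binary-action game with real utilities using $O\big(2^n\sqrt{(\log n)/n}\big)$ queries.
\end{theorem}

The algorithm cuts the hypercube into small parts and queries their boundaries. For each $y\in\Omega$, the answers identify a part that contains a profile with $D_y(s)\ge0$. By Remark~\ref{rem:strong}, it is enough to collect such profiles for all $y$. The main difficulty is to do so while looking inside only a few parts. With arbitrary real utilities there is no bound on the precision, so the volume argument of the ellipsoid method is not available.

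For $S\subseteq V$, define
\[
p_y(s):=\prod_i y_{i,1-s_i},\qquad\Phi_S(y):=\sum_{s\in S}p_y(s)D_y(s).
\]
Up to normalization, $p_y$ is the product distribution used in~\cite{HS,PR,JL}. The number $p_y(s)y_{i,s_i}$ is unchanged when $s$ is replaced by $s\lnot i$. So the two terms coming from an edge inside $S$ cancel, and
\begin{equation}\label{eq:flux}
\Phi_S(y)=\sum_{s\in S}\ \sum_{i:\,s\lnot i\notin S}p_y(s)\,y_{i,s_i}\,d_i(s).
\end{equation}
Thus $\Phi_V=0$. Moreover, $\Phi_S$ is a polynomial in $y$ of degree at most $n+1$, and it is known once both endpoints of every edge leaving $S$ have been queried.

\subsection{Partitioning the Hypercube}

Given a partition of a set $R\subseteq V$, call $s\in R$ a \emph{boundary vertex} if it has a neighbor in another part. We use the standard method of carving out random balls (see, e.g.,~\cite{CCGGP}).

\begin{lemma}\label{lem:part}
Let $1\le\lambda\le\sqrt n/20$ and $R\subseteq V$. For some $0<\beta\le e^{-2\lambda^2}$, there is a partition of $R$ into at most $3n/\beta$ parts, each of size at most $\beta2^n$, with $O(\lambda|R|/\sqrt n)$ boundary vertices.
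\end{lemma}

\begin{proof}
Let $\rho:=\lfloor n/2-\lambda\sqrt n\rfloor$, and let $\beta$ be the density of a Hamming ball of radius $\rho$. Hoeffding's inequality gives $\beta\le e^{-2\lambda^2}$. Draw $\lceil2n/\beta\rceil$ independent uniform centers, and assign each vertex to the first center within distance $\rho$ of it. The probability that some vertex remains unassigned is at most $2^ne^{-2n}<1/2$.

Fix $s$, and consider the first center within distance $\rho+1$ of $s$, if there is one. It is uniformly distributed in the ball of that radius. If its distance from $s$ is at most $\rho-1$, then $s$ and all of its neighbors are assigned to it. Call $s$ \emph{bad} if the distance is $\rho$ or $\rho+1$. Since $\rho+1\le n/2$,
\[
\Pr[s\text{ is bad}]\le 2\binom n{\rho+1}\Big/\sum_{i\le\rho+1}\binom ni .
\]
Let $\ell:=\lfloor\sqrt n/\lambda\rfloor\le\lambda\sqrt n$. For $\rho+1-\ell<i\le\rho+1$ we have $i\ge n/2-2\lambda\sqrt n$, and therefore
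\[
\binom n{i-1}\Big/\binom ni=\frac{i}{n-i+1}\ge1-\frac{10\lambda}{\sqrt n}\ge e^{-20\lambda/\sqrt n}.
\]
So the $\ell$ largest terms of the sum are each at least $e^{-20}\binom n{\rho+1}$, and $s$ is bad with probability $O(\lambda/\sqrt n)$.

By Markov's inequality, there is an outcome in which every vertex is assigned and $R$ has $O(\lambda|R|/\sqrt n)$ bad vertices. Partition $R$ by assigned center. Every boundary vertex is bad.
\end{proof}

\subsection{Selecting the Parts}

To \emph{open} a part is to query all of its vertices. If the boundary vertices of a partition of $V$ have been queried, then opening a part reveals $d_i(s)$ for all $i$ and all $s$ in that part.

\begin{lemma}\label{lem:select}
There is an absolute constant $c \geq 1$ with the following property. Let $n\ge2$, and let $S_1,\dots,S_N$ be a partition of $V$ into nonempty parts whose boundary vertices have been queried. Then a deterministic algorithm can open at most $n^c\sqrt N$ parts so that the opened parts support a correlated equilibrium.
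\end{lemma}

The proof uses three known facts.
\begin{itemize}
\item[(F1)] \emph{Hitting sets.} Suppose that each of at most $K$ subsets of a finite probability space has measure at least $\varepsilon$. Then some set of at most $\lceil(1+\ln K)/\varepsilon\rceil$ points meets all of them. (A random sample of this size works with positive probability.)
\item[(F2)] \emph{Quantifier elimination}~\cite{Ren}. Consider a formula $\exists\theta\in\R^r\,\Psi(z,\theta)$ with $z\in\R^\ell$, where $\Psi$ is a Boolean combination of sign conditions on $\sigma$ real polynomials of degree at most $\delta$, and $\sigma,\delta\ge2$. It is equivalent to a Boolean combination of sign conditions on $(\sigma\delta)^{O(r\ell)}$ polynomials in $z$, each of degree $(\sigma\delta)^{O(r)}$.
\item[(F3)] \emph{Sign patterns}~\cite{Warren,PoRo}. A list of $K$ real polynomials of degree at most $\Delta$ in $\ell$ variables takes at most $(O(K\Delta))^\ell$ sign patterns in $\{-,0,+\}^K$.
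\end{itemize}
We combine (F2) and (F3) in the manner of Goldberg and Jerrum~\cite{GJ}. The second phase of the algorithm adapts the reweighting method of Clarkson~\cite{Clarkson}, with weights on the extreme rays of a cone.

\begin{proof}[Proof of Lemma~\ref{lem:select}]
By~\eqref{eq:flux}, the algorithm knows the sets
\[
B_j:=\{y\in\Omega:\Phi_{S_j}(y)\ge0\},\qquad j\in[N].
\]
They cover $\Omega$, because $\sum_j\Phi_{S_j}=0$. At every moment it also knows the open convex cone
\[
P:=\{y\in\Omega: D_y(s)<0\text{ for every $s$ in an opened part}\}.
\]
Since $p_y(s)>0$ on $\Omega$, the cone $P$ is disjoint from $B_j$ once $S_j$ has been opened. The algorithm stops as soon as $P$ is empty. At that point the opened parts support a correlated equilibrium, by Remark~\ref{rem:strong}.

Let $r:=32n^4+1$. For an $r$-tuple $Z=(z_1,\dots,z_r)$ of vectors in $\R^{2n}$, put
\[
C(Z):=\Big\{\sum_l\theta_lz_l:\ \theta_1,\dots,\theta_r>0\Big\},\qquad J(Z):=\{j: B_j\cap C(Z)\ne\emptyset\}.
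\]
For each $j$, the statement $j\in J(Z)$ is a formula of the kind in (F2). It has $r$ quantified variables and $2nr$ free variables, and it involves $r+2n+1$ polynomials of degree at most $2n+2$. As $N\le2^n$, it follows that $J(Z)$ is determined by the signs of $2^{n^{O(1)}}$ polynomials in $Z$ of degree $2^{n^{O(1)}}$. By (F3), there are only $2^{n^{O(1)}}$ distinct sets $J(Z)$.

\emph{Phase 1.} By (F1), there is a set of $n^{O(1)}\sqrt N$ indices that meets every $J(Z)$ of size at least $\sqrt N$. Open the corresponding parts, and let $P_0$ be the resulting cone $P$. If $C(Z)\subseteq P_0$, then $J(Z)$ contains none of these indices. Hence
\begin{equation}\label{eq:light}
C(Z)\subseteq P_0\quad\Longrightarrow\quad|J(Z)|<\sqrt N.
\end{equation}

\emph{Phase 2.} Suppose that $P_0\ne\emptyset$, and fix $y_0\in P_0$. The closure of $P_0$ is a pointed polyhedral cone in $\R^{2n}$, defined by at most $2^n+2n\le2^{n+1}$ inequalities. It is therefore generated by a set $X$ of at most $2^{4n^2}$ vectors, one on each extreme ray.

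For $h\in\R^{2n}$, let $X_h:=\{z\in X:h\cdot z>0\}$. Such halfspaces have VC-dimension at most $2n$. By Sauer's lemma, there are at most $(|X|+1)^{2n}\le e^{7n^3}$ distinct sets $X_h$. Give each element of $X$ mass $1$, and repeat the following round.
\begin{enumerate}
\item Choose $Y\subseteq X$, with $|Y|\le r-1$, that meets every $X_h$ holding at least a $1/(4n)$ fraction of the total mass. This is possible by (F1). Let $Z$ consist of the elements of $Y$, padded to length $r$ with copies of $y_0$.
\item Open all parts $S_j$ with $j\in J(Z)$.
\item If $P\ne\emptyset$, choose $h$ such that $h\cdot y>0$ for all $y\in P$ and $h\cdot z\le0$ for all $z\in Y$. Double the mass of every element of $X_h$.
\end{enumerate}

The tuple $Z$ contains $y_0\in P_0$, and its other entries lie in the closure of $P_0$. Thus $C(Z)\subseteq P_0$, and by~\eqref{eq:light} step 2 opens fewer than $\sqrt N$ parts.

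Every point of $C(Z)$ lies in some $B_j$ with $j\in J(Z)$. So after step 2 the convex cones $P$ and $C(Z)$ are disjoint. Since $P$ is open and $Y$ lies in the closure of $C(Z)$, the separation theorem provides the vector $h$ of step 3. The set $X_h$ misses $Y$, so it holds less than a $1/(4n)$ fraction of the mass. Each round therefore multiplies the total mass by at most $1+1/(4n)$.

Suppose that $P$ still contains a point $y^*$ after $t$ rounds. By Carath\'eodory's theorem, $y^*$ is a nonnegative combination of at most $2n$ elements of $X$. In every round we had $h\cdot y^*>0$, so at least one of these elements had its mass doubled. Hence
\[
2^{t/(2n)}\le|X|\Big(1+\frac1{4n}\Big)^t\le2^{4n^2}e^{t/(4n)},
\]
which gives $t\le29n^3$. So $P$ is empty after at most $30n^3$ rounds, and the two phases together open $n^{O(1)}\sqrt N$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
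Let $c$ be the constant of Lemma~\ref{lem:select}, and let $\lambda:=\sqrt{(c+2)\ln n}$. We may assume that $n$ is large enough that $1\le\lambda\le\sqrt n/20$. Apply Lemma~\ref{lem:part} with $R=V$, so that $\beta\le n^{-2c-4}$. Querying the boundary vertices takes $O(2^n\sqrt{(\log n)/n})$ queries. The parts opened by Lemma~\ref{lem:select} take at most
\[
n^c\sqrt{3n/\beta}\cdot\beta2^n\le\sqrt3\cdot2^n/n^{3/2}
\]
further queries. All differences $d_i(s)$ on the opened parts are now known, so a correlated equilibrium supported there is found by solving the inequalities of Definition~\ref{def:ce}.
\end{proof}

\section{Discussion}

\subsection{The Remaining Gap}\label{sec:gap}

Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a factor of order $\sqrt{\log n}$, and we do not know whether $O(2^n/\sqrt n)$ queries suffice. The factor arises because the algorithm must deal with all weight vectors $y$, and for this it uses parts of polynomially small density. For a single $y$ one gets the subproblem on which the algorithm of Jiang and Leyton-Brown~\cite{JL} is built (compare the reduced problem in~\cite{BB}). For that problem our bounds match.

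\begin{proposition}
Given $y\in\Omega$, a deterministic algorithm can find a profile $s$ with $D_y(s)\ge0$ using $O(2^n/\sqrt n)$ queries. For $y=(1,\dots,1)$, every randomized algorithm that succeeds with probability at least $2/3$ needs $\Omega(2^n/\sqrt n)$ queries.
\end{proposition}

\begin{proof}
The algorithm divides and conquers, as in~\cite{LTT}. Assume that $n$ is large, and let $R_0:=V$. For $j=1,\dots,\lceil\ln n\rceil$, partition $R_{j-1}$ by Lemma~\ref{lem:part} with $\lambda=\sqrt j$, and query the boundary vertices. Both endpoints of every edge leaving a part have then been queried. Since $\Phi_{R_{j-1}}(y)\ge0$, equation~\eqref{eq:flux} lets us pick a nonempty part $R_j$ with $\Phi_{R_j}(y)\ge0$. We have $|R_j|\le e^{-2j}2^n$, so these steps cost $\sum_jO(\sqrt{j/n}\,e^{-2j}2^n)=O(2^n/\sqrt n)$ queries. The last part has at most $2^n/n^2$ vertices and contains a solution, so we open it.

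For the lower bound, $v$ is the only solution in the game of Lemma~\ref{lem:hide}. Truncate the algorithm as in Lemma~\ref{lem:hit}, let it query its own output, fix its coins, and apply Lemma~\ref{lem:hide}.
\end{proof}

Thus Theorem~\ref{thm:lower} cannot be improved by more than a constant factor merely by hiding the profiles with $D_y(s)\ge0$ for one fixed $y\in\Omega$.

\subsection{The Open Problems of Hart and Nisan~\cite{HN}}

Open Problem 2 of~\cite{HN} asks whether the exponential lower bound holds for algorithms that may err and are not charged for their support. Theorem~\ref{thm:lower} confirms the conjecture made there that it does, with the optimal exponent. Open Problem 3 asks whether the bound holds for utilities with $o(n)$ bits, or even for utilities in $\{0,1\}$. Theorem~\ref{thm:binary} shows that it does, even in the stronger setting of Open Problem 2.

For utilities in $\{0,1\}$ we have not determined the optimal exponent: the complexity lies between $\Omega(2^{n/4}/n)$ and the bound of Theorem~\ref{thm:upper}. Our results concern exact equilibria, so they do not subsume the lower bound of~\cite{HN} for deterministic algorithms that find an approximate equilibrium.

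\end{document}
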